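# Optimal signal coupling for gigahertz-range ac magnetometry with inhomogeneous ensembles of NV centers in diamond

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamical decoupling allows ensembles of nitrogen-vacancy (NV) centers to measure GHz fields far weaker than their linewidth. However, it reduces the Rabi frequency of the signal by an attenuation factor $\alpha$. Concatenated continuous dynamical decoupling reaches $\alpha=1/2$, and the best existing schemes reach $1/\sqrt2$ when the signal phase is unknown. In this work we exceed both values theoretically and determine the optimum under static inhomogeneities. We first prove that $1/2$ is the limit for phase-independent sensing with two levels, up to a correction of order $T_2^*/T$, where $T$ is the interaction time. We then construct a cycle of inversion pulses on the NV triplet and one more nuclear sublevel. It gives phase-independent Rabi oscillations with $\alpha\to\sqrt5/3$ under strongly inhomogeneous drive fields. We show that no unitary control does better at long times when the signal addresses one hyperfine line. For unrestricted control acting across the hyperfine lines, the exact optimum is $\sqrt{2/3}$.

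## I. Introduction

NV centers in diamond are used as magnetometers from dc to microwave (MW) frequencies [1,2]. In the GHz range, the field amplitude is usually inferred from the Rabi oscillations that it drives, and large ensembles have reached picotesla sensitivity in this way [3]. The method loses contrast once the Rabi frequency falls below the inhomogeneous linewidth. Pulsed decoupling [4] and concatenated continuous dynamical decoupling (CCDD) [5,6] restore the oscillations, but slow them by a factor $\alpha$. At fixed coherence time and readout efficiency, the smallest detectable field is proportional to $1/\alpha$.

Salhov *et al.* introduced a CCDD resonance with $\alpha=1/2$ [7]. Kitamura *et al.* applied it to a large NV ensemble with a 10% spread in drive amplitude, and detected signals well below the linewidth [8]. Their contrast still decreased for the weakest signals, owing to that spread and to the hyperfine structure. Li *et al.* avoided attenuation with a rotary echo aligned with the signal [9]. For a signal of relative phase $\varphi$, this gives $|\cos\varphi|$, whose root-mean-square value is $1/\sqrt2$. Aharon *et al.* proposed a three-level scheme that protects the states $|0\rangle$ and $(|{+1}\rangle+|{-1}\rangle)/\sqrt2$ [10]. Its matrix element for a single-tone signal gives $1/\sqrt2$ at every phase.

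More recent studies have improved the driving of dressed qubits [11] and the robustness of ensemble decoupling [12,13]. Bounds have also been derived for frequency-integrated sensitivity [14] and for frequency estimation under collective dephasing [15]. To our knowledge, however, no decoupling scheme has exceeded $1/\sqrt2$ for a signal of unknown phase on one spin transition, and the best possible value has not been determined.

In this paper, we solve this problem for static magnetic inhomogeneity. The protected states of Ref. [10] have zero mean spin projection. We use three states with the common mean projection $-1/3$, so that the initial state couples to one partner by absorption and to another by emission. We then prove matching upper bounds that assume neither periodic control nor the validity of an average Hamiltonian.

Section II defines the model. Section III gives the two-level limit and the new pulse cycle, and Sec. IV establishes the detection range and optimality of the cycle. Section V discusses practical restrictions, and Sec. VI concludes. Proofs are given in the appendices. All results are analytical.

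## II. Sensing scheme

In the rotating frame, one center evolves under ($\hbar=1$)

$$
H=\delta S_z+H_c(t,\epsilon)+\frac{\Omega_t}{2}\left(e^{i\varphi}V+e^{-i\varphi}V^\dagger\right). \tag{1}
$$

The static detuning $\delta$ has a probability density $\rho$, and $\langle\cdot\rangle$ denotes the average over it. The control $H_c$ is piecewise continuous and may include instantaneous pulses. It can depend on static amplitude errors $\epsilon$, assumed independent of $\delta$, but it cannot depend on $\delta$ itself. The target signal has Rabi frequency $\Omega_t$ and phase $\varphi$. It drives the $m_s=0\leftrightarrow-1$ transition and is far from resonance with $0\leftrightarrow+1$.

We distinguish three cases, writing electron-nuclear states as $|m_s,m_I\rangle$.

1. *Two levels.* Only $m_s=0,-1$ are used, and $V=|{-1}\rangle\langle0|$. The nucleus is a spectator, so each hyperfine line can be treated separately.
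2. *Resolved lines.* The triplet and the nucleus are controlled at rates well below the hyperfine splitting. The signal then acts on one line, $V=|{-1},1\rangle\langle0,1|$.
3. *Unresolved lines.* The control is unrestricted, the hyperfine interaction is included in $H_c$, and $V=|{-1}\rangle\langle0|\otimes\mathbb 1$.

Let $U(t)$ be the propagator without the signal. The response to a weak signal is set by

$$
W=\frac1T\int_0^T U^\dagger(t)VU(t)\,dt .
$$

For an initial state $\psi$, with $\Pi_\perp=\mathbb 1-|\psi\rangle\langle\psi|$, we define the attenuation factor

$$
\alpha_\varphi=\left\|\Pi_\perp\left(e^{i\varphi}W+e^{-i\varphi}W^\dagger\right)\psi\right\|. \tag{2}
$$

To lowest order, the center leaves $\psi$ with probability $(\alpha_\varphi\Omega_tT/2)^2$. The quantum Fisher information for $\Omega_t$ at $\Omega_t\to0$ is $\alpha_\varphi^2T^2$. A resonant center without control has $\alpha_\varphi=1$.

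For an unknown phase, the relevant quantities are the worst case $\alpha_{\min}=\min_\varphi\alpha_\varphi$ and the phase average

$$
\overline{\alpha^2}=x^2+y^2,\qquad x=\|\Pi_\perp W\psi\|,\quad y=\|\Pi_\perp W^\dagger\psi\|. \tag{3}
$$

Here $x$ and $y$ are the absorption and emission amplitudes. Our upper bounds hold even if $\psi$ is chosen separately for each $\delta$.

## III. Decoupling in the presence of inhomogeneities

### A. Two-level limit

For square-integrable $\rho$, define $T_*=2\pi\int\rho^2\,d\delta$. This equals $T_2^*$ for a Lorentzian line. For every two-level control and every $T$,

$$
\langle\alpha_{\min}\rangle\le\frac12\left(1+\frac{T_*}{T}\right),\qquad
\big\langle\overline{\alpha^2}\big\rangle\le\frac12\left(1+\frac{T_*}{T}\right) \tag{4}
$$

(see Appendix A). For $T\gg T_*$, ideal CCDD saturates the first inequality and the ideal rotary echo saturates the second.

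For example, Ref. [8] has $T_2^*=701$ ns and $T=67\ \mu$s. If this dephasing is treated as static and Lorentzian, the right-hand sides are below $0.506$. A substantial improvement over these ideal values therefore needs more levels.

### B. Four-level cycle

For resolved lines we use the levels

$$
|0\rangle=|0,1\rangle,\qquad|\pm\rangle=|{\pm1},1\rangle,\qquad|{-'}\rangle=|{-1},0\rangle ,
$$

so that $V=|-\rangle\langle0|$. Two selective MW pulses $P_\pm$ invert $|0\rangle\leftrightarrow|\pm\rangle$. A radio-frequency pulse $P_n$ inverts the nuclear transition $|-\rangle\leftrightarrow|{-'}\rangle$. Each pulse lasts $t_p$. We follow the three states that start as $\psi=|0\rangle$, $\chi=|-\rangle$ and $\xi=|+\rangle$.

**Table I.** First half of the cycle. Each row lists a pulse, the levels occupied after it, and the wait that follows.

| Step | Pulse | $\psi$ | $\chi$ | $\xi$ | Wait |
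|---|---|---|---|---|---|
| 0 | none | $0$ | $-$ | $+$ | $\tau+3t_p$ |
| 1 | $P_-$ | $-$ | $0$ | $+$ | 0 |
| 2 | $P_+$ | $-$ | $+$ | $0$ | $2\tau$ |
| 3 | $P_-$ | $0$ | $+$ | $-$ | 0 |
| 4 | $P_n$ | $0$ | $+$ | $-'$ | 0 |
| 5 | $P_-$ | $-$ | $+$ | $-'$ | 0 |
| 6 | $P_+$ | $-$ | $0$ | $-'$ | 0 |
| 7 | $P_-$ | $0$ | $-$ | $-'$ | $3\tau+4t_p$ |

The second half applies the waits and pulses of Table I in reverse order. Each pulse keeps its waveform, except that the phase of $P_n$ is shifted by $\pi$. A full cycle contains 14 pulses and lasts $t_c=12\tau+28t_p$.

The principle is easiest to see for short pulses. During two thirds of the cycle, $\psi$ occupies $|0\rangle$ and the signal couples it to $\chi$ by absorption. During the other third, $\psi$ occupies $|-\rangle$ and the signal couples it to $\xi$ by emission. The idle partner is stored in $|+\rangle$ or $|{-'}\rangle$, for times chosen so that all three states have mean $S_z=-1/3$. The detuning then gives only a common phase, and $W$ approaches

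$$
W_*=\frac23|\chi\rangle\langle\psi|+\frac c3|\psi\rangle\langle\xi|,\qquad|c|=1. \tag{5}
$$

Because $\chi$ and $\xi$ are orthogonal, the two processes do not interfere, and

$$
\alpha_\varphi=\sqrt{\frac49+\frac19}=\frac{\sqrt5}{3}\approx0.745\qquad\text{for every }\varphi. \tag{6}
$$

The refocusing remains exact for pulses of finite duration, at any detuning and amplitude error for which the inversions are complete (see Appendix B). It combines two known ideas: magnetic refocusing through both $m_s=\pm1$ levels, as in NV thermometry [16], and the cancellation of pulse phases by pairs of identical inversions [17].

## IV. Magnetometry with the four-level cycle

### A. Detection range

The center is prepared in $|0\rangle$ and evolves for $n$ cycles, so $T=nt_c$. Its final population $P$ in $|0\rangle$ is read out optically. Neither $\pi/2$ pulses nor a phase reference for the signal are needed.

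Suppose that, without the signal, each pulse leaves an amplitude of at most $\eta$ uninverted. Define

$$
\zeta=\frac{|\delta|t_c}{4}+\frac{47t_p}{t_c}.
$$

Appendix B shows that, for every $\varphi$ and $\Omega_t\ge0$,

$$
\left|\alpha_\varphi-\frac{\sqrt5}{3}\right|\le2\zeta+80n\eta, \tag{7}
$$

$$
\left|\sqrt{1-P}-\Big|\sin\frac{\sqrt5\,\Omega_tT}{6}\Big|\right|
\le\Omega_tT\left(\zeta+\frac{\Omega_tt_c}{4}\right)+20n\eta. \tag{8}
$$

Apart from incomplete inversion, the error in Eq. (8) is proportional to the signal. Thus the inhomogeneities set no lower amplitude threshold for oscillations with nearly full contrast. In CCDD, by comparison, the resonance frequency depends on the drive amplitude, and the signal must overcome its spread.

The drive errors enter these bounds only through $\eta$, and they may differ between the three tones. Let $|\epsilon|\le\epsilon_0<1$ and $|\delta|\le\Delta$. Chirped pulses of peak Rabi frequency $\Omega\ge2\Delta/(1-\epsilon_0)$ reach any $\eta$ throughout this range with

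$$
t_p=O\!\left(\Omega^{-1}\log^2(1/\eta)\right), \tag{9}
$$

where the constant depends only on $\epsilon_0$. One can therefore make Eq. (7) as small as desired by choosing $t_c$, then $t_p$ and $\eta$, and finally $\Omega$. At fixed accuracy, the required drive grows only as $\log^2T$.

For perfect instantaneous pulses, the dependence on detuning is exactly

$$
\alpha_\varphi^2=\frac{\sin^2(\delta\tau)+\sin^2(3\delta\tau)}{18(\delta\tau)^2}\ \ge\ \frac59-\frac{41}{27}(\delta\tau)^2 . \tag{10}
$$

This exceeds the previous best value $1/2$ for $|\delta|\tau\le0.19$.

### B. Sensitivity limit

The value in Eq. (6) is optimal. For any fixed density $\rho$,

$$
\lim_{T\to\infty}\ \sup_{H_c,\psi}\ \big\langle\overline{\alpha^2}\big\rangle=
\begin{cases}5/9,&\text{resolved lines},\\[2pt]2/3,&\text{unresolved lines}.\end{cases} \tag{11}
$$

The upper bounds are proved in Appendix C. They remain valid if the nitrogen nucleus is supplemented by any ancilla of fixed finite dimension. Since $\alpha_{\min}^2\le\overline{\alpha^2}$, they also bound the worst-case coupling.

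The value $5/9$ is approached through Eq. (7), with $\Delta$ chosen to cover almost all of $\rho$. To approach $2/3$, take

$$
\begin{aligned}
\psi&=\sqrt{2/3}\,|0,1\rangle+\sqrt{1/3}\,|{-1},0\rangle,\\
\chi&=\sqrt{2/3}\,|{-1},1\rangle+\sqrt{1/3}\,|1,1\rangle,\\
\xi&=\sqrt{2/3}\,|0,0\rangle+\sqrt{1/3}\,|{-1},{-1}\rangle .
\end{aligned}
$$

The projector $\Pi$ onto their span satisfies

$$
\Pi S_z\Pi=-\frac13\Pi,\qquad
\Pi V\Pi=\frac23|\chi\rangle\langle\psi|+\frac{\sqrt2}{3}|\psi\rangle\langle\xi| . \tag{12}
$$

The first relation has the form used in error-corrected sensing [18]. For $H_c=\Lambda(\mathbb 1-\Pi)$ and $\Lambda\to\infty$, the dynamics in this span is generated by $\Pi H\Pi$ [19]. Hence $\alpha_\varphi^2\to4/9+2/9=2/3$ for every $\varphi$ and $\delta$. This idealized control shows that the bound is sharp, but we do not give a practical implementation of it.

**Table II.** Ideal attenuation factors for $T\gg T_2^*$.

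| Scheme | $\alpha_{\min}$ | $\overline{\alpha^2}$ |
|---|---|---|
| CCDD [7,8] | $0.5$ | $1/4$ |
| Rotary echo [9] | $0$ | $1/2$ |
| Dressed triplet [10] | $0.707$ | $1/2$ |
| Four-level cycle (optimal for resolved lines) | $0.745$ | $5/9$ |
| Eq. (12) (optimal for unrestricted control) | $0.816$ | $2/3$ |

## V. Discussion

At equal interaction time, the four-level cycle gives $20/9$ times the phase-averaged Fisher information of ideal CCDD. Its gain over the best earlier schemes is 11%, which rises to 33% with unrestricted control. Equation (11) shows that no larger long-time gain is available within the model. When the signal phase is known, the rotary echo remains preferable.

The cycle is demanding. Its pulses must resolve the hyperfine structure while being much shorter than $T_2^*$. The sample of Ref. [8] does not meet this condition, since Eq. (10) would call for $\tau$ of about $0.1\ \mu$s and still shorter nuclear pulses. Much narrower lines are required. Off-resonant excitation and the associated Stark shifts vanish in the resolved limit, but would need compensation at finite hyperfine splitting. Our comparison is also per participating center, so using the whole ensemble requires nuclear polarization [20].

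The cycle does not refocus variations of the zero-field splitting caused by strain or temperature. This restriction is unavoidable. If those variations have a continuous distribution, the long-time bound returns to $\overline{\alpha^2}\le1/2$ for every protocol (see Appendix C). The gain therefore belongs to interaction times longer than the magnetic dephasing time but shorter than the dephasing time due to strain and temperature.

Finally, our bounds concern weak signals and unitary control of independent centers. We have not included time-dependent noise, dipolar interactions or measurement feedback, and we do not predict an absolute sensitivity. Unlike Eq. (4), Eq. (11) comes without a rate of convergence. The optimum for the triplet without a nucleus lies between $1/2$ and $5/9$, and we have not determined it.

## VI. Conclusion

We have determined how much of a weak GHz signal of unknown phase an NV ensemble can retain in the presence of static magnetic inhomogeneity. With two levels, the phase-independent factor $1/2$ of CCDD is already optimal at long times. A four-level inversion cycle raises it to $\sqrt5/3$ while tolerating large drive errors. This value is optimal for resolved hyperfine lines, and $\sqrt{2/3}$ is the limit for unrestricted control.

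## Appendix A: Proof of the two-level bound

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

For two levels, $x$ and $y$ are the moduli of the off-diagonal elements of $W$ in a basis containing $\psi$. Thus $\alpha_{\min}=|x-y|\le\|W\|$. Since $W$ is an average of matrices of unit trace norm, its singular values $s_1\ge s_2$ obey $s_1+s_2\le1$. Hence $x^2+y^2\le s_1^2+s_2^2\le\|W\|$. It therefore suffices to bound $\langle\|W\|\rangle$.

Assume first that $\rho$ has compact support. For each $\delta$, choose unit vectors $u_0,v_0$, measurably in $\delta$, with $\langle v_0|W|u_0\rangle=\|W\|$. Let $u=U(t)u_0$, $v=U(t)v_0$ and $O=|u\rangle\langle v|$. As in the phase-graph description of echoes [21], define

$$
X(t,k)=\int\rho(\delta)e^{i\delta k}O(t,\delta)\,d\delta .
$$

We label the two levels $0$ and $-$. By the choice of vectors and by Plancherel's theorem,

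$$
\int_0^TX_{0-}(t,0)\,dt=T\langle\|W\|\rangle,\qquad\int\|X(t,k)\|_2^2\,dk=T_* . \tag{A1}
$$

Because $H_c$ does not depend on $\delta$,

$$
\partial_tX=-i[H_c,X]-[S_z,\partial_kX].
$$

The control, including instantaneous pulses, preserves $\|X\|_2$ at each $k$. The last term translates $X_{0-}$ to the right and $X_{-0}$ to the left at unit speed. Consequently, the weight $Q(t)=\int_0^\infty\|X\|_2^2\,dk$ obeys

$$
\dot Q=|X_{0-}(t,0)|^2-|X_{-0}(t,0)|^2 .
$$

In terms of the components of the evolved vectors, the Cauchy–Schwarz inequality gives

$$
|X_{0-}(t,0)|+|X_{-0}(t,0)|\le\Big\langle|\langle0|u\rangle\langle v|-\rangle|+|\langle-|u\rangle\langle v|0\rangle|\Big\rangle\le1 .
$$

With $z=|X_{0-}(t,0)|$, it follows that $\dot Q\ge z^2-(1-z)^2=2z-1$. Integrating, and using Eq. (A1) together with $0\le Q\le T_*$, we obtain

$$
2T\langle\|W\|\rangle-T\le T_* .
$$

For general square-integrable $\rho$, truncate and renormalize the density and pass to the limit. This proves Eq. (4).

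## Appendix B: Details of the four-level cycle

### 1. Exact refocusing

Without the signal, a pulse between levels with spin projections $m$ and $m'$ acts on that pair as

$$
e^{-i\delta(m+m')t_p/2}\begin{pmatrix}a&-b^*\\b&a^*\end{pmatrix},\qquad|a|^2+|b|^2=1, \tag{B1}
$$

where $a$ and $b$ depend on $\delta$ and $\epsilon$. The other levels evolve freely. Consider first complete inversion, $a=0$.

The prefactor in Eq. (B1) counts each pulse as a time $t_p/2$ spent in each of the two adjacent rows of Table I. With this convention, the integrated spin projections over half a cycle are:

| State | From pulses | From waits | Total |
|---|---|---|---|
| $\psi$ | $-4t_p$ | $-2\tau$ | $-2\tau-4t_p$ |
| $\chi$ | $3t_p$ | $-2\tau-7t_p$ | $-2\tau-4t_p$ |
| $\xi$ | $-3t_p$ | $-2\tau-t_p$ | $-2\tau-4t_p$ |

The matrix in Eq. (B1) contributes $-|b|^2=-1$ for each round trip across a MW transition. The nuclear round trip contributes $+1$ because of the $\pi$ phase shift. In a full cycle, $\psi$ and $\chi$ each make four MW round trips, while $\xi$ makes two MW round trips and the nuclear one. All three signs are positive. The cycle therefore acts on their span as the scalar $e^{i\delta(4\tau+8t_p)}$.

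### 2. Signal coupling

We keep $a=0$. In steps 0 and 7,

$$
U^\dagger VU=e^{-i\delta k(t)}|\chi\rangle\langle\psi|,\qquad k(t)=\int_0^t(m_\psi-m_\chi)\,dt'.
$$

No pulse phase appears, because both states make two MW round trips between these steps. The function $k$ vanishes at the start, middle and end of the cycle. Hence $|k|\le3\tau+4t_p$ during these waits.

In step 2,

$$
U^\dagger VU=c\,e^{-i\delta k'(t)}|\psi\rangle\langle\xi|,\qquad k'(t)=\int_0^t(m_\xi-m_\psi)\,dt'.
$$

The phase factor $c$ is the same on both visits, since $\psi$ and $\xi$ each acquire a factor $-1$ in between. On the first visit, $k'$ runs from $\tau+6t_p$ to $3\tau+6t_p$. On the second, it covers the opposite interval.

For $t_p=0$, integration over these intervals gives, with $\theta=\delta\tau$,

$$
x=\left|\frac{\sin3\theta+\sin\theta}{6\theta}\right|,\qquad y=\left|\frac{\sin3\theta-\sin\theta}{6\theta}\right| .
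$$

Together with $\sin^2z\ge z^2-z^4/3$, this proves Eq. (10).

For $t_p>0$, select a total time $8\tau$ from steps 0 and 7, and the time $4\tau$ from step 2. Without the detuning phases, these intervals would contribute $12\tau W_*$ to $\int U^\dagger VU\,dt$. Those phase factors differ from one by at most $|\delta|t_c/4$. During the remaining time $28t_p$, we have $\|U^\dagger VU-W_*\|\le5/3$. Therefore

$$
\left\|\frac1{t_c}\int_{\rm cycle}U^\dagger VU\,dt-W_*\right\|\le\zeta . \tag{B2}
$$

This holds for every cycle, because the cycle propagator commutes with $W_*$.

Next, compare the interaction-picture evolution over one cycle with the evolution under $H_*=\Omega_t(e^{i\varphi}W_*+\text{h.c.})/2$. By Eq. (B2), the first-order terms differ by at most $\Omega_tt_c\zeta$. Both Hamiltonians have norm at most $\Omega_t/2$, so each remainder is at most $(\Omega_tt_c)^2/8$. Errors in a product of unitaries add. After $n$ cycles the difference is thus at most $\Omega_tT(\zeta+\Omega_tt_c/4)$. Under $H_*$, the amplitude outside $\psi$ has modulus $|\sin(\sqrt5\,\Omega_tT/6)|$.

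### 3. Incomplete inversion

For $|a|\le\eta<1$, replacing $(a,b)$ by $(0,b/|b|)$ changes Eq. (B1) in norm by

$$
\sqrt{|a|^2+(1-|b|)^2}\le\sqrt2\,\eta .
$$

For the purpose of comparison, make this replacement by inserting a correcting unitary after each pulse. The preceding estimates apply to the corrected sequence. Removing the $14n$ corrections changes the propagator by at most $20n\eta$ at any time, with or without the signal. This proves Eq. (8). It also gives $\|W-W_*\|\le\zeta+40n\eta$, from which Eq. (7) follows.

### 4. Pulse shape

Take the amplitude $\Omega'\operatorname{sech}(t/t_0)$, with $\Omega'=\Omega(1+\epsilon)$, and the frequency sweep $B\tanh(t/t_0)$, with $B=\Omega(1-\epsilon_0)$. The exact Demkov–Kunike solution [22] gives

$$
|a|^2=\frac{\cosh(\pi\delta t_0)+\cos\big(\pi t_0\sqrt{\Omega'^2-B^2}\big)}{\cosh(\pi\delta t_0)+\cosh(\pi Bt_0)}\le4e^{-\pi(B-\Delta)t_0}.
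$$

For the nuclear pulse, the same formula applies with $\delta=0$. Truncation to $|t|\le t_p/2$ changes the propagator by at most the integrated norm of the omitted drive. We may therefore take

$$
\eta=2e^{-\pi(B-\Delta)t_0/2}+2\Omega(1+\epsilon_0)t_0\,e^{-t_p/(2t_0)} .
$$

For $\Delta\le B/2$, choosing both $\Omega t_0$ and $t_p/t_0$ of order $\log(1/\eta)$ gives Eq. (9).

## Appendix C: Proof of the multilevel bounds

Let $d$ be the dimension of the nucleus together with any ancilla. Let $\gamma=5/9$ for resolved lines and $\gamma=2/3$ for unresolved lines. Define $f(W)=\max_\psi(x^2+y^2)$. This function is continuous, convex and invariant under unitary conjugation.

We first prove $f\le\gamma$ when the averaged signal commutes with the averaged detuning operator. We then show that every long protocol nearly satisfies this condition on some time scale.

### 1. Commuting averages

Let $\Phi$ be an average of unitary conjugations, and set

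$$
W=\Phi(V),\quad M=\Phi(S_z),\quad G=\Phi(V^\dagger V),\quad E=\Phi(VV^\dagger).
$$

The operators $G$ and $E$ are positive. Inspection in the bare basis, followed by averaging, gives

$$
G+E\le\mathbb 1,\qquad G\le\mathbb 1+M,\qquad G+2E\le\mathbb 1-M . \tag{C1}
$$

For any vectors $u,v$, the Cauchy–Schwarz inequality gives

$$
|\langle v|W|u\rangle|^2\le\langle u|G|u\rangle\,\langle v|E|v\rangle . \tag{C2}
$$

Assume $[M,W]=0$. By also averaging over independent signs on the eigenspaces of $M$, we may assume that $G$ and $E$ commute with $M$. This leaves $M$ and $W$ unchanged.

Write $\psi=\sum_j\sqrt{w_j}\,\psi_j$, where the unit vectors $\psi_j$ belong to distinct eigenvalues $m_j$ of $M$. Let $p_j$ and $q_j$ be the expectation values of $G$ and $E$ in $\psi_j$. Both $W\psi_j$ and $W^\dagger\psi_j$ lie in the same eigenspace as $\psi_j$. Equations (C1) and (C2) then imply

$$
\begin{aligned}
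\|W\psi_j\|^2&\le p_j(1-m_j)/2\le p_j(1-p_j/2),\\
\|W^\dagger\psi_j\|^2&\le q_j(1+m_j)\le q_j(2-p_j-2q_j).
\end{aligned} \tag{C3}
$$

The $w_j$-weighted averages of these two lines bound $x^2$ and $y^2$, respectively. The sum of their right-hand sides equals

$$
\frac23-\frac12(1-p_j-q_j)^2-\frac32\left(q_j-\frac13\right)^2 .
$$

This proves $f\le2/3$.

For resolved lines, we also have $\operatorname{tr}G=\operatorname{tr}E=1$. Put $p=\sum_jw_jp_j$ and $q=\sum_jw_jq_j$, so that $p+q\le1$. A unit vector orthogonal to $\psi$ has expectation at most $1-p$ for $G$ and at most $1-q$ for $E$. Using Eq. (C2), Eq. (C3) and concavity,

$$
x^2\le p\min\{1-q,\ 1-p/2\},\qquad y^2\le q(1-p). \tag{C4}
$$

Four cases cover all values of $p$ and $q$.

(i) If $p\ge2/3$, then

$$
x^2+y^2\le p\left(1-\frac p2\right)+(1-p)^2=\frac{1+(1-p)^2}{2}\le\frac59 .
$$

(ii) If $1/2\le p\le2/3$, the sum of the bounds in Eq. (C4) is largest at $q=p/2$. Its value there is $3p/2-p^2\le5/9$.

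(iii) If $p,q\le1/2$, then $x^2+y^2\le p+q-2pq\le1/2$.

(iv) If $q\ge1/2$, then $x^2\le p/2$, and Eq. (C3) gives

$$
x^2+y^2\le\sum_jw_j\left[\frac{p_j}{2}+q_j(2-p_j-2q_j)\right].
$$

The bracket is linear in $p_j\in[0,1-q_j]$, with endpoint values $2q_j(1-q_j)$ and $(1-q_j)(1/2+q_j)$. Both are at most $11/18-q_j/6$. Indeed, the differences are $2q_j^2-13q_j/6+11/18$, which has negative discriminant, and $(q_j-1/3)^2$. Hence $x^2+y^2\le11/18-q/6\le19/36<5/9$.

Thus $f(W)\le\gamma$ whenever $[M,W]=0$. The possible pairs $(M,W)$ form a compact set, namely the convex hull of a unitary orbit. For $\nu>0$, the commutator norm is therefore bounded away from zero on the subset where $f\ge\gamma+\nu$. It follows that there is a constant $C$, depending only on $\nu$ and $d$, such that all pairs obey

$$
f(W)\le\gamma+\nu+C\,\|[M,W]\| . \tag{C5}
$$

### 2. Arbitrary control

For a time interval $I$, let $W_I$ and $M_I$ be the averages of $U^\dagger VU$ and $U^\dagger S_zU$ over $I$. Fix integers $r\ge2$ and $J\ge1$. At level $j$, divide $[0,T]$ into $r^j$ equal intervals. Let $\mathbb E_j$ denote the average over these intervals and over $\delta$.

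We select a level by the standard energy-increment argument. Each $W_I$ is the mean of the values on its $r$ subintervals $I_1,\dots,I_r$, so

$$
\mathbb E_j\,\frac1r\sum_{l=1}^r\|W_{I_l}-W_I\|_2^2=\mathbb E_{j+1}\|W_I\|_2^2-\mathbb E_j\|W_I\|_2^2 .
$$

The sum over $0\le j<J$ is at most $\|V\|_2^2\le d$. At some level $j<J$, the quantity

$$
e_I(\delta)=\|W_{I_1}-W_I\|+\|W_{I_r}-W_I\|
$$

therefore satisfies

$$
\mathbb E_j\,e_I\le\sqrt{2rd/J}. \tag{C6}
$$

Consider one interval of this level, with length $L$. Refer all operators to its starting time, which changes neither $e_I$ nor $\|[M_I,W_I]\|$. Let $u_\delta$ be the propagator across the interval. We compare the detunings $\delta$ and $\delta+h$, where $h=1/(rL)$.

Propagators over a time $t$ at these two detunings differ by at most $ht$. The operator $W_{I_1}$ involves propagation only within the first subinterval, and $u_\delta W_{I_r}u_\delta^\dagger$ only within the last. Each therefore changes by at most $hL/r=r^{-2}$. With $Z=u_\delta^\dagger u_{\delta+h}$, this reads

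$$
\|W_{I_1}(\delta+h)-W_{I_1}(\delta)\|\le r^{-2},\qquad
\|W_{I_r}(\delta+h)-Z^\dagger W_{I_r}(\delta)Z\|\le r^{-2}.
$$

Since $\|W_{I_1}-W_{I_r}\|\le e_I$, the triangle inequality gives

$$
\|Z^\dagger W_I(\delta)Z-W_I(\delta)\|\le2r^{-2}+e_I(\delta)+e_I(\delta+h).
$$

On the other hand, $Z$ is generated over the time $L$ by the perturbation $hS_z$ in the interaction picture. Expanding to first order, with the integral form of the remainder, gives

$$
\left\|Z^\dagger W_IZ-W_I-\frac ir[M_I,W_I]\right\|\le2(hL)^2=2r^{-2}.
$$

Combining the last two estimates,

$$
\|[M_I,W_I]\|\le\frac4r+r\left[e_I(\delta)+e_I(\delta+h)\right]. \tag{C7}
$$

Now $0\le e_I\le4$ and $h\le r^J/T$. Shifting the argument of $e_I$ thus changes its ensemble average by at most $4\omega$, where

$$
\omega=\sup_{|h'|\le r^J/T}\int|\rho(\delta-h')-\rho(\delta)|\,d\delta .
$$

Translations are continuous in $L^1$, so $\omega\to0$ as $T\to\infty$ at fixed $r$ and $J$. Finally, $W$ is the mean of the $W_I$. Convexity of $f$ and Eqs. (C5)–(C7) yield

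$$
\langle f(W)\rangle\le\gamma+\nu+C\left(\frac4r+2r\sqrt{\frac{2rd}{J}}+4r\omega\right).
$$

The right-hand side does not depend on the control. Taking $T\to\infty$, then $J\to\infty$, then $r\to\infty$, and finally $\nu\to0$ proves the upper bounds in Eq. (11).

### 3. Inhomogeneous zero-field splitting

Suppose that Eq. (1) also contains a term $\delta_DS_z^2$, where $\delta_D$ has a density and is independent of $\delta$ and $\epsilon$. Absorb $\delta S_z$ into $H_c$ and repeat the argument with $M=\Phi(S_z^2)$. In this case $G\le\mathbb 1-M$ and $E\le M$. Both squared norms in Eq. (C3) are then at most $m_j(1-m_j)\le1/4$, so the long-time bound is $1/2$.
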